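\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathbb V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds 1}
\newcommand{\out}{\mathsf{Output}}
\newcommand{\inp}{\mathsf{Input}}
\newcommand{\Om}{\boldsymbol\Omega_n}
\newcommand{\be}{\boldsymbol e}
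\newcommand{\bb}{\boldsymbol b}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Cov}{Cov}

\title[Variance and independence for arbitrary transducers]{Bounded Variance and Asymptotic Independence for Arbitrary Finite Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transducer, variance, covariance, independence, functional digraph, regular language, Gaussian mixture.}
\subjclass[2020]{60F05; 05C20, 60J10, 68Q45}

\begin{document}

\begin{abstract}
We consider the input sum and the output sum along a random accepting path of a finite weighted transducer. The transducer need not be deterministic, complete, connected or aperiodic.

We characterize bounded variance of the output sum combinatorially, and we find the order of growth of every absolute moment. We also give explicit necessary and sufficient conditions for bounded covariance and for asymptotic independence. In this generality, neither of these two properties implies the other.

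If no path meets more than two dominant components, then independence on the scale $\sqrt n$ forces the asymptotic covariance of each leading component to vanish. With three components this is false, and we determine the optimal inequality that takes its place.
\end{abstract}

\maketitle

\section{Introduction}
A transducer is a finite automaton whose transitions carry an input label and an output label. Adding up the labels along a random accepting path of length $n$ gives two random variables, the input sum and the output sum. We ask when the output sum has bounded variance, and when the two sums are asymptotically independent. Our aim is to answer both questions for every finite transducer.

In our probability model, transitions have positive weights, and an accepting path of length $n$ is drawn with probability proportional to its weight. This covers uniformly random input words, Markov sources, and uniformly random words of an arbitrary regular language. It is the rational stochastic model of Bertoni, Choffrut, Goldwurm and Lonati~\cite{BCGL}.

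Heuberger, Kropf and Wagner~\cite{HKW} answered both questions for complete deterministic transducers that have a single final component, which is aperiodic. There, the variance is bounded exactly if the output of each cycle of this component is a fixed multiple of its length. Independence is equivalent to bounded covariance, and to an identity between two sums over functional digraphs. Kropf~\cite{Kropf} extended these results to Markov chains with several outputs, again with a single aperiodic final component.

Several limit theorems for one sum are known without connectivity. Heuberger, Kropf and Prodinger~\cite{HKP} treat complete transducers with several, possibly periodic, final components. De Falco, Goldwurm and Lonati~\cite{dFGL} find the mean, the variance and the limit law of a letter count in rational models with two primitive components; local limit laws are given in~\cite{GLV}. Goldwurm and Lonati~\cite{GL} allow any number of components and determine the limit law in the principal cases, where piecewise polynomial densities appear. The idea of organizing the asymptotics by chains of components of maximal spectral radius is found in their work and goes back at least to Rothblum~\cite{Rothblum}. It is also used for absorbed Markov chains in~\cite{CV,CR}. We use it as well, and our limit law (Theorem~\ref{thm:limit}) is a joint version of these laws that includes all periodic and degenerate cases. To our knowledge, the characterizations described next were not previously available for general transducers.

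We attach to each dominant component an integer, its \emph{defect}; a random path meets a component of defect $d$ with probability of order $n^{-d}$. Components of defect $0$ are called \emph{leading}. The variance is bounded if and only if the cycle condition of~\cite{HKW} holds in the leading components and an averaged form of it holds in those of defect $1$, all with the same constant (Theorem~\ref{thm:var}). Thus components which are invisible in the limit law have a say. Theorem~\ref{thm:moments} gives the corresponding result for moments of any order.

Bounded covariance is characterized in Theorem~\ref{thm:limit}. Independence turns out to be a different property, and Theorem~\ref{thm:alg} reduces it to a finite list of explicit identities. One might hope for a simpler criterion, in which the condition of~\cite{HKW} is imposed on each leading component separately. Theorem~\ref{thm:comb} proves such a criterion if no path meets more than two dominant components. By Theorem~\ref{thm:sharp}, the number two is best possible: in longer chains, the correlations of different components can cancel exactly. The same theorem gives the optimal bound on these correlations.

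Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} contains the statements. Examples follow in Section~\ref{sec:ex} and the proofs in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
A \emph{transducer} $\T$ is a finite directed multigraph with a set of initial states and a set of final states. Every transition $e$ has an input label $\eps(e)\in\R$, an output label $\delta(e)\in\R$ and a weight $p(e)>0$. We write $g=(g_1,g_2)^\top=(\eps,\delta)^\top$. Labels are extended additively to walks and weights multiplicatively, and $\one(P)$ is the length of the walk $P$. A walk from an initial to a final state is an \emph{accepting path}. Initial weights, final weights and final outputs can be simulated by adding two states, so we omit them.

Let $Z_n$ be the total weight of the accepting paths of length $n$. If $Z_n>0$, let $X_n$ be such a path, where $P$ is chosen with probability $p(P)/Z_n$. We study
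\[
\Om=(\inp(X_n),\out(X_n))^\top=g(X_n).
\]
If $\T$ is deterministic and $p\equiv1$, then the input of $X_n$ is a uniformly random accepted word of length $n$.

By a \emph{component} we mean a strongly connected component that contains a cycle. Let $L$ be the least common multiple of the periods of the components. The answers to our questions may depend on $n$ modulo $L$. For instance, the number of letters $2$ in a random word of $(00)^*\cup1(11)^*\cup2(22)^*$ has variance $0$ for even $n$ and $n^2/4$ for odd $n$. We therefore fix a residue $r$ such that $Z_n>0$ for infinitely many $n\equiv r\pmod L$. \emph{All asymptotic statements refer to $n\to\infty$ in this residue class.} If all components are aperiodic, this is no restriction.

The transducer $\T_r$ has the states $(s,j)$ with $j\in\Z/L\Z$. Each transition $s\to s'$ of $\T$ gives transitions $(s,j)\to(s',j+1)$ with the same labels and weight. The initial states are the $(s,0)$ with $s$ initial, and the final states are the $(s,r)$ with $s$ final. States that lie on no accepting path are deleted. The accepting paths of $\T_r$ correspond to those of $\T$ whose length is congruent to $r$. The closed walks at $(s,j)$ correspond to the closed walks at $s$ whose length is divisible by $L$. In particular, every component of $\T_r$ has period exactly $L$. From now on we work in $\T_r$.

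For a component $K$ and $t\in\C^2$, let $M_K(t)$ be the matrix whose entry $(s,s')$ is the sum of $p(e)\exp\langle g(e),t\rangle$ over the transitions $e$ from $s$ to $s'$. Multiplying all weights by a constant does not affect $X_n$. We may thus assume that the largest of the spectral radii of the matrices $M_K(0)$ is $1$.

\begin{definition}
A component $K$ is \emph{dominant} if $M_K(0)$ has spectral radius $1$. A \emph{chain} is a sequence $\kappa=(K_1,\dots,K_\ell)$ of distinct dominant components, each reachable from its predecessor; its length is $|\kappa|=\ell$. The \emph{height} $h$ is the largest length of a chain. The \emph{defect} $d(K)$ of a dominant component is $h$ minus the largest length of a chain containing $K$. Chains of length $h$ and components of defect $0$ are called \emph{leading}.
\end{definition}

Let $K$ be dominant, and let $x$ be a positive vector with $M_K(0)x=x$. The numbers $\hat p(e)=p(e)x_{s'}/x_s$, for $e$ from $s$ to $s'$, are the transition probabilities of a Markov chain on $K$. Let $\pi_K$ be its stationary distribution. We use the following notation from~\cite{HKW,Kropf}.

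\begin{definition}\label{def:local}
A \emph{functional digraph} $D$ of $K$ is a choice of one outgoing transition within $K$ at each state of $K$. Its weight is $\hat p(D)=\prod_{e\in D}\hat p(e)$. Let $\D_j$ be the set of those with exactly $j$ cycles. For functions $f$, $f'$ on the transitions, put
\begin{gather*}
f(\D_1)=\sum_{D\in\D_1}\hat p(D)f(C_D),\qquad
ff'(\D_1)=\sum_{D\in\D_1}\hat p(D)f(C_D)f'(C_D),\\
ff'(\D_2)=\sum_{D\in\D_2}\hat p(D)\bigl(f(C_D)f'(C_D')+f(C_D')f'(C_D)\bigr),
\end{gather*}
where $C_D$ and $C_D'$ denote the cycles of $D$. The \emph{drift} $\be_K=(e_{K,1},e_{K,2})^\top$ and the \emph{asymptotic variance-covariance matrix} $\Sigma_K=\bigl(\begin{smallmatrix}v_{K,1}&c_K\\c_K&v_{K,2}\end{smallmatrix}\bigr)$ of $K$ are
\[
e_{K,i}=\frac{g_i(\D_1)}{\one(\D_1)},\qquad
(\Sigma_K)_{ij}=\frac{\bar g_i\bar g_j(\D_1)-\bar g_i\bar g_j(\D_2)}{\one(\D_1)},
\qquad\text{where }\bar g_i=g_i-e_{K,i}\one.
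\]
\end{definition}

Next, we give weights to the chains. Fix a \emph{base state} $s_K$ in every dominant component.

\begin{definition}
A \emph{skeleton of type $\kappa$} is an accepting path that visits $s_K$ exactly once for each $K\in\kappa$ and visits no other base state. We set
\begin{gather*}
A_\kappa(z,t)=\sum_{P\text{ skeleton of type }\kappa}p(P)z^{\one(P)}\exp\langle g(P),t\rangle,\qquad
\pi_\kappa=\prod_{K\in\kappa}\pi_K(s_K),\\
W=\sum_{|\kappa|=h}\pi_\kappa A_\kappa(1,0),\qquad w_\kappa=\frac{\pi_\kappa A_\kappa(1,0)}W.
\end{gather*}
\end{definition}

These series converge by Lemma~\ref{lem:skeleton}. If a chain $\kappa$ is maximal under inclusion, then an accepting path through its base states meets no other dominant component. Removing closed walks from such a path yields a skeleton, so $w_\kappa>0$. This applies to every longest chain through a given component.

For a nonempty chain, let $\be_\kappa$ be the arithmetic mean of the $\be_K$ with $K\in\kappa$. The \emph{mean drift} is $\be=(e_1,e_2)^\top=\sum_{|\kappa|=h}w_\kappa\be_\kappa$.

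\begin{definition}
The coordinate $i\in\{1,2\}$ (the input or the output, respectively) is
\begin{itemize}
\item \emph{linear} if $e_{K,i}$ is not the same for all leading $K$;
\item \emph{diffusive} if it is not linear and $v_{K,i}>0$ for some leading $K$;
\item \emph{tight} otherwise.
\end{itemize}
Its \emph{scale} $\sigma_i$ is $n$, $\sqrt n$ or $1$, respectively. Let $\Om^*$ have the coordinates $(g_i(X_n)-e_in)/\sigma_i$. The transducer is \emph{independent} if $\Om^*$ converges in distribution to a vector with independent coordinates.
\end{definition}

In~\cite{HKW}, both sums are divided by $\sqrt n$, so that a tight coordinate becomes constant in the limit. In the setting of that paper, the two notions of independence agree (see Corollary~\ref{cor:complete}).

Finally, $T=(T_1,\dots,T_\ell)$ always denotes a uniformly random point of the simplex $T_j\ge0$, $\sum T_j=1$, where $\ell$ is the length of the chain under consideration. The substitution $\tau_j=\tau T_j$ shows that, for large $u$,
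\begin{equation}\label{eq:laplace}
\int_0^\infty\frac{\tau^{\ell-1}}{(\ell-1)!}\,\E\exp\Bigl(\tau\sum_jT_jq_j\Bigr)\exp(-u\tau)\,d\tau=\prod_{j=1}^\ell\frac1{u-q_j}.
\end{equation}

\section{Main results}\label{sec:main}
We begin with the variance and the other moments of the output sum. We then describe independent transducers, first algebraically and then combinatorially. Unless stated otherwise, $\T$ is an arbitrary transducer.

\subsection{Bounded variance and higher moments}\label{sec:var}

\begin{theorem}\label{thm:var}
The variance of $\out(X_n)$ has exact order $n^2$ if the output is linear. Otherwise, it equals $vn+\Oh(1)$ with the constant $v\ge0$ given in~\eqref{eq:v}. The following assertions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{it:bounded} The variance of $\out(X_n)$ is bounded.
\item\label{it:cycles} There is a constant $k\in\R$ such that
\begin{align*}
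\delta(C)&=k\one(C)&&\text{for every cycle $C$ of every leading component,}\\
\delta(\D_1)&=k\one(\D_1)&&\text{in every component of defect $1$.}
\end{align*}
\end{enumerate}
If they hold, then $\E\,\out(X_n)=kn+\Oh(1)$.
\end{theorem}

Components of larger defect play no role for the variance, but they do for higher moments. We write $\asymp$ for equality up to positive constant factors and use the conventions $\min\emptyset=\infty$ and $n^{-\infty}=0$.

\begin{theorem}\label{thm:moments}
For $k\in\R$, let $d_1$ be the least defect of a dominant component with $\delta(\D_1)\ne k\one(\D_1)$. Let $d_2$ be the least defect of a dominant component containing a cycle with $\delta(C)\ne k\one(C)$. Then, for every real $\alpha>0$,
\[
1+\E\,|\out(X_n)-kn|^\alpha\asymp 1+n^{\alpha-d_1}+n^{\alpha/2-d_2}.
\]
In particular, this moment is bounded if and only if $\alpha\le\min(d_1,2d_2)$.
\end{theorem}

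Since the expected value is $e_2n+\Oh(1)$, the choice $k=e_2$ gives the absolute central moments.

\subsection{Algebraic description of independent transducers}\label{sec:alg}
In this subsection we assume that $\be=0$. This is achieved by subtracting $\be$ from the labels of all transitions, which changes neither $\Om^*$ nor the variance-covariance matrix.

\begin{definition}\label{def:Y}
Draw a leading chain $\kappa=(K_1,\dots,K_h)$ and a skeleton $P$ of type $\kappa$ with probability $\pi_\kappa p(P)/W$. Independently, draw $T$ and a standard normal vector $N\in\R^2$. Put $M=\sum_jT_j\be_{K_j}$ and $V=\sum_jT_j\Sigma_{K_j}$, and define $Y=(Y_1,Y_2)^\top$ by
\[
Y_i=\begin{cases}M_i&\text{if $i$ is linear,}\\ (V^{1/2}N)_i&\text{if $i$ is diffusive,}\\ g_i(P)&\text{if $i$ is tight.}\end{cases}
\]
\end{definition}

For a dominant component $K$ and $t$ near $0$, let $\exp\Lambda_K(t)$ be the eigenvalue of $M_K(t)$ that continues the simple eigenvalue $1$, with $\Lambda_K(0)=0$. Let $U_{K,m}(t)$ be the entry $(s_K,s_K)$ of $M_K(t)^m$, and let $U_K(z,t)=\sum_mU_{K,m}(t)z^m$. For a nonempty chain $\kappa$, the function
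\begin{equation}\label{eq:R}
R_\kappa(u,t)=\frac1WA_\kappa(\exp(-u),t)\prod_{K\in\kappa}(u-\Lambda_K(t))\,U_K(\exp(-u),t)
\end{equation}
will be seen to be analytic at the origin with value $w_\kappa$. Let $w_\kappa+a_\kappa u+\langle\bb_\kappa,t\rangle$ be its Taylor polynomial of degree one. With $\ell=|\kappa|$, put
\[
Q_\kappa=\frac1{\ell(\ell+1)}\Bigl(\sum_{K\in\kappa}\be_K\be_K^\top+\ell^2\be_\kappa\be_\kappa^\top\Bigr),\qquad
\gamma=(h-1)\Bigl(\sum_{|\kappa|=h}a_\kappa+\sum_{|\kappa|=h-1}w_\kappa\Bigr).
\]
Sums over $|\kappa|=h-1$ are omitted if $h=1$.

\begin{theorem}\label{thm:limit}
The vector $\Om^*$ converges in distribution to $Y$. Moreover, $\E\,\Om=\Oh(1)$, and the variance-covariance matrix of $\Om$ is $\Sigma^{(2)}n^2+\Sigma^{(1)}n+\Oh(1)$, where
\begin{align*}
\Sigma^{(2)}&=\sum_{|\kappa|=h}w_\kappa Q_\kappa,\\
\Sigma^{(1)}&=\sum_{|\kappa|=h}\Bigl(\frac{w_\kappa}h\sum_{K\in\kappa}\Sigma_K+(h+1)a_\kappa Q_\kappa+\be_\kappa\bb_\kappa^\top+\bb_\kappa\be_\kappa^\top\Bigr)\\
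&\qquad+(h-1)\sum_{|\kappa|=h-1}w_\kappa Q_\kappa-\gamma\Sigma^{(2)}.
\end{align*}
In particular, the covariance of $\inp(X_n)$ and $\out(X_n)$ is bounded if and only if $\Sigma^{(2)}$ and $\Sigma^{(1)}$ are diagonal.
\end{theorem}

If neither coordinate is linear, all leading drifts vanish, and the formula reduces to
\begin{equation}\label{eq:simple}
\Sigma^{(2)}=0,\qquad\Sigma^{(1)}=\frac1h\sum_{|\kappa|=h}w_\kappa\sum_{K\in\kappa}\Sigma_K+(h-1)\sum_{|\kappa|=h-1}w_\kappa Q_\kappa.
\end{equation}

We turn to independence. For $\xi\in\R^2$, let $\xi^\circ$ arise from $\xi$ by setting the coordinates that are not tight to zero. For leading components and leading chains, define
\[
q_K(\xi)=\ii\sum_{i\text{ linear}}e_{K,i}\xi_i-\frac12\sum_{i,j\text{ diffusive}}(\Sigma_K)_{ij}\xi_i\xi_j,\qquad
w_\kappa(\xi)=\frac{\pi_\kappa A_\kappa(1,\ii\xi^\circ)}W.
\]
Let $H_j$ be the complete homogeneous symmetric polynomial of degree $j$, and put
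\[
\mu_j(\xi)=\binom{j+h-1}{j}^{-1}\sum_{\kappa=(K_1,\dots,K_h)}w_\kappa(\xi)\,H_j\bigl(q_{K_1}(\xi),\dots,q_{K_h}(\xi)\bigr).
\]

\begin{theorem}\label{thm:alg}
Let $m$ be the number of leading components. The transducer is independent if and only if
\begin{equation}\label{eq:criterion}
\mu_j(\xi_1,\xi_2)=\sum_{l=0}^j\binom jl\mu_l(\xi_1,0)\,\mu_{j-l}(0,\xi_2)
\end{equation}
holds identically in $\xi$ for $0\le j\le m^2+(m-2)h+1$.
\end{theorem}

If no coordinate is tight, then $w_\kappa(\xi)=w_\kappa$, and \eqref{eq:criterion} is an identity between polynomials. For $m=1$ and two diffusive coordinates, the only nontrivial case is $j=1$. It reads $c_K=0$, which is the criterion of~\cite{HKW,Kropf}. The range of $j$ has to grow at least linearly in $m$ (Example~\ref{ex:many}); we have not determined its exact order.

\subsection{Combinatorial characterization of independent transducers}\label{sec:comb}
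Suppose that no coordinate is tight. For a leading component $K$, define $\theta_K\in\R^2$ by $\theta_{K,i}=e_{K,i}$ if $i$ is linear and $\theta_{K,i}=v_{K,i}$ if $i$ is diffusive. Let $\Theta=\sum_jT_j\theta_{K_j}$, where the leading chain $\kappa=(K_1,\dots,K_h)$ is drawn with probability $w_\kappa$. We consider two conditions.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:I} The two coordinates of $\Theta$ are independent.
\item\label{it:II} If input and output are both diffusive, then $c_K=0$ for every leading $K$. That is, $\bar g_1\bar g_2(\D_1)=\bar g_1\bar g_2(\D_2)$ holds in every leading component.
\end{enumerate}

\begin{theorem}\label{thm:comb}
Suppose that no coordinate is tight.
\begin{enumerate}[label=(\alph*)]
\item\label{it:suff} If \ref{it:II} holds (in particular, if one coordinate is linear), then $\T$ is independent if and only if \ref{it:I} holds.
\item\label{it:two} If $h\le2$, then $\T$ is independent if and only if \ref{it:I} and \ref{it:II} hold.
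\item\label{it:single} If there is only one leading chain, then $\T$ is independent if and only if \ref{it:II} holds and one of $\theta_{K,1}$, $\theta_{K,2}$ is constant along this chain.
\end{enumerate}
\end{theorem}

The next theorem shows how much of \ref{it:II} survives in general. We denote by $v_i^-$ and $v_i^+$ the minimum and the maximum of $v_{K,i}$ over the leading components.

\begin{theorem}\label{thm:sharp}
Consider transducers whose input and output are both diffusive.
\begin{enumerate}[label=(\alph*)]
\item\label{it:three} For every $h\ge3$, there is an independent deterministic transducer of height $h$ with $p\equiv1$ for which both \ref{it:I} and \ref{it:II} fail.
\item\label{it:bound} In an independent transducer, the matrix $\bigl(\begin{smallmatrix}v_1&c\\c&v_2\end{smallmatrix}\bigr)=\Sigma_K$ of each leading component satisfies
\begin{equation}\label{eq:bound}
c^2\le\min\bigl\{(v_1-v_1^-)(v_2-v_2^-),\ (v_1^+-v_1)(v_2^+-v_2)\bigr\}.
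\end{equation}
\item\label{it:optimal} This bound is optimal. Whenever real numbers $0<v_i^-<v_i<v_i^+$ $(i=1,2)$ and $c$ satisfy \eqref{eq:bound} strictly, they occur in this way in an independent deterministic transducer. If they are rational, one can take $p\equiv1$.
\end{enumerate}
\end{theorem}

For complete transducers, the results take a simple form. A component is called \emph{final} if no transition leaves it.

\begin{corollary}\label{cor:complete}
Let $\T$ be deterministic and complete over an input alphabet with at least two letters. Let all states be accessible and final, and let $p\equiv1$.

The output sum has bounded variance if and only if there is a $k\in\R$ with $\delta(C)=k\one(C)$ for all cycles of all final components. The transducer is independent if and only if the output drifts of the final components are not all equal, or $c_K=0$ for every final component $K$.
\end{corollary}

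\section{Examples of transducers}\label{sec:ex}
The first example illustrates the role of the defect. The others are built from one general construction.

\begin{example}[A component of defect one]
Take a uniformly random word of length $n\ge1$ in $\{0,1\}^*\{2,3\}^*\cup\{4,5\}^*$. Let the letters $4$ and $5$ produce the outputs $x$ and $y$, and let all other letters produce $0$. The height is $2$. The component reading $\{4,5\}^*$ has defect $1$ and is used with probability $1/(n+2)$. The output sum thus tends to $0$ in probability, while its variance is $(x+y)^2n/4+\Oh(1)$.

If $x=-y\ne0$, the variance is bounded although the loops of this component violate the cycle condition. In this case $d_1=\infty$ and $d_2=1$ for $k=0$, so the fourth moment has order $n$.
\end{example}

\begin{example}[Prescribed chains]\label{ex:rows}
Let $\Sigma=\bigl(\begin{smallmatrix}v_1&c\\c&v_2\end{smallmatrix}\bigr)$ be positive definite. Put $a=\sqrt{3v_1/2}$ and $b=\sqrt{(v_2-c^2/v_1)/2}$. A single state with three loops of weight $1$ and labels
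\[
(-a,\ b-ca/v_1),\qquad(0,\ -2b),\qquad(a,\ b+ca/v_1)
\]
is a component with drift $0$ and matrix $\Sigma$. Join $h$ such states in a row by transitions with a new input letter, and make the last state final. Given finitely many rows, add an initial state with one transition to the first state of each row, using distinct input letters.

The result is a deterministic transducer whose leading chains are the rows. The weights of the initial transitions can be chosen to produce any positive probabilities $w_\kappa$. Rational probabilities can be obtained with $p\equiv1$ by repeating rows.

Both coordinates are diffusive, so $Y=V^{1/2}N$. By~\eqref{eq:laplace}, the distribution of $\xi^\top V\xi$ for each $\xi$, and hence that of $Y$, is determined by the rational function
\begin{equation}\label{eq:G}
G(u,\xi)=\sum_{|\kappa|=h}w_\kappa\prod_{K\in\kappa}\frac1{u-\xi^\top\Sigma_K\xi}.
\end{equation}
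\end{example}

\begin{example}[Independence and bounded covariance]
Take $p\equiv1$ and one row of two states with the same matrix $\Sigma$. Add a transition from the initial state to a further final state, which has loops with the labels $(0,1)$, $(1,1)$ and $(2,1)$. This state has defect $1$ and drift $(1,1)^\top$, and its chain has weight $3$. The limit law is normal with matrix $\Sigma$, whereas the covariance is $(c+3)n+\Oh(1)$ by~\eqref{eq:simple}.

For $\Sigma=I$, the transducer is independent and the covariance is unbounded. For $\Sigma=\bigl(\begin{smallmatrix}4&-3\\-3&4\end{smallmatrix}\bigr)$, the covariance is bounded and the transducer is not independent.
\end{example}

\begin{example}[Correlations that cancel]\label{ex:cancel}
We write matrices as triples $(v_1,v_2,c)$. For $\sigma,\sigma'\in\{\pm1\}$, take the rows
\begin{gather}
(2+\sigma,2,0),\quad(2,2+\sigma',0),\quad(2+\sigma,2+\sigma',0),\label{eq:corner}\\
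(2+\sigma,2,0),\quad(2,2-\sigma,0),\quad(2,2,\sigma'/2),\label{eq:bent}
\end{gather}
each with probability $1/8$. This is a deterministic transducer with $25$ states and $h=3$. Four of its leading components have $c_K=\pm1/2$.

Put $x=\xi_1^2$, $y=\xi_2^2$ and $\tilde u=u-2x-2y$. The rows~\eqref{eq:bent} contribute to $8G$ the sum
\begin{align*}
\sum_{\sigma,\sigma'}\frac1{(\tilde u-\sigma x)(\tilde u+\sigma y)(\tilde u-\sigma'\xi_1\xi_2)}
&=\frac{2(\tilde u^2-xy)}{(\tilde u^2-x^2)(\tilde u^2-y^2)}\cdot\frac{2\tilde u}{\tilde u^2-xy}\\
&=\sum_{\sigma,\sigma'}\frac1{\tilde u(\tilde u-\sigma x)(\tilde u-\sigma'y)}.
\end{align*}
So the law of $Y$ does not change if we replace them by the four rows $(2,2,0)$, $(2+\sigma,2,0)$, $(2,2+\sigma',0)$. Together with~\eqref{eq:corner}, these span eight triangles of equal area which tile the square $[1,3]^2$. Hence $Y$ is distributed as $(\sqrt{S_1}N_1,\sqrt{S_2}N_2)$, where $S_1$ and $S_2$ are independent and uniform on $[1,3]$ and independent of $N$. The transducer is independent.
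\end{example}

\begin{example}[Many identities are needed]\label{ex:many}
Let $m\ge2$. For $0\le a<m$, take a row of length one with the matrix $\diag(1+a,\,1+(a\bmod2))$ and probability $2^{1-m}\binom{m-1}a$. Condition~\ref{it:I} fails, so the transducer is not independent. However, $\sum_a(-1)^a\binom{m-1}aa^l=0$ for $l\le m-2$. Thus $\E(V_{11}^lV_{22}^{l'})=\E V_{11}^l\,\E V_{22}^{l'}$ for $l\le m-2$ and all $l'$, and \eqref{eq:criterion} holds for all $j<m$.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}
We prove the results of Sections~\ref{sec:alg} and~\ref{sec:comb} first, and those of Section~\ref{sec:var} at the end. The letter $\rho$ denotes a constant in $(0,1)$ which may change from line to line. For the Perron--Frobenius theory used below, see~\cite{Seneta}.

\subsection{Algebraic description of independent transducers}
The first lemma extends the decomposition at one state in~\cite{HKW} to several base states. A \emph{first-return walk} of $K$ is a nonempty closed walk at $s_K$ that does not visit $s_K$ in between.

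\begin{lemma}\label{lem:skeleton}
The skeletons of length $j$ and the first-return walks of length $j$ have total weight $\Oh(\rho^j)$. With $Z_n(t)=Z_n\,\E\exp\langle\Om,t\rangle$, we have
\begin{equation}\label{eq:decomp}
Z_n(t)=[z^n]\sum_\kappa A_\kappa(z,t)\prod_{K\in\kappa}U_K(z,t),
\end{equation}
where the sum includes the empty chain.
\end{lemma}

\begin{proof}
Delete all transitions that start in a base state. Every remaining component lies in a non-dominant component or is a proper subgraph of a dominant one. So the remaining weight matrix has spectral radius less than $1$. A skeleton or a first-return walk uses at most $h$ deleted transitions, and the estimate follows.

The base states visited by an accepting path determine a chain $\kappa$. For each $K\in\kappa$, cut out the closed walk between the first and the last visit to $s_K$. These walks lie in different components, and what remains is a skeleton of type $\kappa$. The procedure is reversible, which proves~\eqref{eq:decomp}.
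\end{proof}

Since $g(P)=\Oh(\one(P))$, the function $A_\kappa$ is analytic for $|z|<1+\eta$ and $\|t\|<\eta$, for some $\eta>0$. The second lemma collects the facts on a single component. In the aperiodic case, its last two parts are in~\cite{HKW,Kropf}.

\begin{lemma}\label{lem:component}
Let $K$ be dominant.
\begin{enumerate}[label=(\roman*)]
\item\label{it:U} We have $U_{K,m}=0$ if $L\nmid m$. For $L\mid m$, uniformly for complex $t$ near $0$,
\[
U_{K,m}(t)=\beta_K(t)\exp(m\Lambda_K(t))+\Oh(\rho^m),
\]
where $\beta_K$ is analytic and $\beta_K(0)=L\pi_K(s_K)$.
\item\label{it:Lambda} We have $\Lambda_K(t)=\langle\be_K,t\rangle+\frac12t^\top\Sigma_Kt+\Oh(\|t\|^3)$.
\item\label{it:flat} The matrix $\Sigma_K$ is positive semidefinite. We have $g_i(C)=k\one(C)$ for all cycles $C$ of $K$ if and only if $e_{K,i}=k$ and $v_{K,i}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:U} The block of $M_K(0)^L$ belonging to the cyclic class of $s_K$ is primitive. The expansion follows by perturbing its simple dominant eigenvalue. Since $p$ and $\hat p$ agree on closed walks, $U_{K,m}(0)$ is a return probability of the Markov chain on $K$. It therefore tends to $L\pi_K(s_K)$ along the multiples of $L$.

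\ref{it:Lambda} We use the expansion of a determinant over functional digraphs (cf.\ Forman~\cite{Forman}). Put $y_e=\exp(\langle g(e),t\rangle-\Lambda_K(t))$, and let $\chi_s$ be the unit row vector of the state $s$. The singular matrix $I-\exp(-\Lambda_K(t))M_K(t)$ is similar to the matrix whose row $s$ is $\sum_{e\colon s\to s'}\hat p(e)(\chi_s-y_e\chi_{s'})$, the sum running over all transitions of $K$ that start in $s$. Expanding by linearity in each row gives
\[
0=\sum_D\hat p(D)\prod_{C\text{ cycle of }D}\Bigl(1-\exp\bigl(\langle g(C),t\rangle-\one(C)\Lambda_K(t)\bigr)\Bigr).
\]
Digraphs with more than two cycles contribute $\Oh(\|t\|^3)$. The terms of degree one give $\grad\Lambda_K(0)=\be_K$. If $H$ is the Hessian matrix of $\Lambda_K$ at $0$, the terms of degree two give
\[
\one(\D_1)\,t^\top Ht=\sum_{i,j}t_it_j\bigl(\bar g_i\bar g_j(\D_1)-\bar g_i\bar g_j(\D_2)\bigr).
\]
Hence $H=\Sigma_K$.

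\ref{it:flat} Let $F(z,t)$ be the generating function of the first-return walks. It is analytic near $(1,0)$ by Lemma~\ref{lem:skeleton}. By~\ref{it:U}, the function $U_K=1/(1-F)$ has a pole at $z=\exp(-\Lambda_K(t))$, so $F(\exp(-\Lambda_K(t)),t)=1$. Differentiating twice yields
\[
\Sigma_K\sum_Cp(C)\one(C)=\sum_Cp(C)\,\bar g(C)\bar g(C)^\top,
\]
where $C$ runs over the first-return walks. Thus $\Sigma_K$ is positive semidefinite. If $v_{K,i}=0$, then $\bar g_i$ vanishes on all closed walks through $s_K$. Any cycle can be inserted into a suitable such walk, so $\bar g_i$ vanishes on all cycles. The converse is immediate from Definition~\ref{def:local}.
\end{proof}

\begin{remark}\label{rem:cover}
By~\ref{it:U}, the function $\Lambda_K$ depends only on the closed walks at $s_K$ whose length is divisible by $L$. The proofs of \ref{it:Lambda} and \ref{it:flat} work for any period. So $\be_K$, $\Sigma_K$ and the cycle condition may all be evaluated in the component of $\T$ that lies below $K$.
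\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{The limit law.} Fix $\xi\in\R^2$ and put $t_n=\ii(\xi_1/\sigma_1,\xi_2/\sigma_2)^\top$. Then $t_n\to\ii\xi^\circ$ and $|U_{K,m}(t_n)|\le U_{K,m}(0)=\Oh(1)$. So the chains that are not leading contribute $o(n^{h-1})$ to $Z_n(t_n)$ in~\eqref{eq:decomp}.

Let $K$ be leading. As $\be=0$, a tight coordinate of $g$ vanishes on all closed walks of $K$ by Lemma~\ref{lem:component}\ref{it:flat}. In $U_{K,m}(t_n)$, we may therefore replace the tight coordinates of $t_n$ by $0$. Also, $e_{K,i}=0$ for diffusive $i$. Parts~\ref{it:U} and~\ref{it:Lambda} of the lemma now give, uniformly for multiples $m\le n$ of $L$,
\[
U_{K,m}(t_n)=L\pi_K(s_K)\exp\Bigl(\frac mnq_K(\xi)\Bigr)+o(1)+\Oh(\rho^m).
\]
Fix a skeleton $P$ of leading type $\kappa=(K_1,\dots,K_h)$. Then $n-\one(P)$ is divisible by $L$, and it can be written as $m_1+\dots+m_h$ with nonnegative multiples $m_j$ of $L$ in asymptotically $(n/L)^{h-1}/(h-1)!$ ways. The terms $\Oh(\rho^{m_j})$ add up to $o(n^{h-1})$, and we obtain a Riemann sum:
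\[
\sum_{m_1+\dots+m_h=n-\one(P)}\ \prod_jU_{K_j,m_j}(t_n)=\frac{L\pi_\kappa n^{h-1}}{(h-1)!}\Bigl(\E\exp\Bigl(\sum_jT_jq_{K_j}(\xi)\Bigr)+o(1)\Bigr).
\]
The left-hand side is $\Oh(n^{h-1})$ uniformly in $P$. We multiply by $p(P)\exp\langle g(P),t_n\rangle$ and sum over $P$ and $\kappa$, using dominated convergence. For $\xi=0$, this gives
\begin{equation}\label{eq:Zn}
Z_n\sim\frac{LWn^{h-1}}{(h-1)!}.
\end{equation}
For general $\xi$, it shows that $Z_n(t_n)/Z_n$ converges to
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\sum_{|\kappa|=h}w_\kappa(\xi)\,\E\exp\Bigl(\sum_jT_jq_{K_j}(\xi)\Bigr).
\end{equation}
This is the characteristic function of $Y$.

\emph{The moments.} By Lemma~\ref{lem:component}\ref{it:U}, the difference
\[
U_K(z,t)-\frac{\beta_K(t)}{1-z^L\exp(L\Lambda_K(t))}
\]
is analytic for $|z|<1+\eta$ and small $t$, if $\eta$ is small enough. Hence $R_\kappa$ is analytic at the origin and $R_\kappa(0,0)=w_\kappa$.

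We extract the coefficient in~\eqref{eq:decomp} by moving the contour to $|z|=1+\eta/2$. Replacing $z$ by $\omega z$ with $\omega^L=1$ multiplies each summand by $\omega^r$. So all $L$th roots of unity make the same contribution. Near $z=1$, we substitute $z=\exp(-u)$. The chain $\kappa=(K_1,\dots,K_\ell)$ then contributes $LW$ times the sum of the residues of
\[
\frac{\exp(nu)R_\kappa(u,t)}{\prod_j(u-\Lambda_{K_j}(t))},
\]
with an error $\Oh(\rho^n)$. This sum of residues is the divided difference of the numerator at the points $\Lambda_{K_j}(t)$. By the Hermite--Genocchi formula~\cite{deBoor}, the divided difference of an analytic function $f$ at $x_1,\dots,x_\ell$ equals $\E f^{(\ell-1)}(\sum T_jx_j)/(\ell-1)!$. Writing $\Lambda_\kappa=\sum_jT_j\Lambda_{K_j}$, we obtain
\[
\Psi_n(t):=\frac{(h-1)!\,Z_n(t)}{LWn^{h-1}}=\sum_{\kappa\ne\emptyset}\E\bigl(\exp(n\Lambda_\kappa(t))B_\kappa(t)\bigr)+\Oh(\rho^n),
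\]
where
\[
B_\kappa(t)=\frac{(h-1)!}{(\ell-1)!}\,n^{1-h}\bigl((n+\partial_u)^{\ell-1}R_\kappa\bigr)(\Lambda_\kappa(t),t).
\]
The error term is uniform in a complex neighborhood of $0$, so we may differentiate.

Put $M_\kappa=\sum_jT_j\be_{K_j}$. Then $\E M_\kappa=\be_\kappa$ and $\E(M_\kappa M_\kappa^\top)=Q_\kappa$. At $t=0$, we have
\begin{align*}
B_\kappa&=w_\kappa+\frac{h-1}na_\kappa+\Oh(n^{-2}),&\grad B_\kappa&=a_\kappa M_\kappa+\bb_\kappa+\Oh(n^{-1})&&(\ell=h),\\
B_\kappa&=\frac{h-1}nw_\kappa+\Oh(n^{-2}),&\grad B_\kappa&=\Oh(n^{-1})&&(\ell=h-1).
\end{align*}
For $\ell\le h-2$, both are $\Oh(n^{-2})$. The second derivatives of $B_\kappa$ are always bounded. It follows that $\Psi_n(0)=1+\gamma/n+\Oh(n^{-2})$ and $\grad\Psi_n(0)=n\be+\Oh(1)=\Oh(1)$. The Hessian matrix of $\Psi_n$ at $0$ is
\begin{multline*}
\sum_\kappa\E\Bigl(\Bigl(n^2M_\kappa M_\kappa^\top+n\sum_jT_j\Sigma_{K_j}\Bigr)B_\kappa+nM_\kappa(\grad B_\kappa)^\top+n(\grad B_\kappa)M_\kappa^\top\Bigr)+\Oh(1)\\
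=\Sigma^{(2)}n^2+\bigl(\Sigma^{(1)}+\gamma\Sigma^{(2)}\bigr)n+\Oh(1).
\end{multline*}
Division by $\Psi_n(0)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\Phi_\tau(\xi)$ be the expression~\eqref{eq:Phi} with each $q_K$ multiplied by $\tau$. Expanding~\eqref{eq:laplace} in powers of $1/u$ shows that $\Phi_\tau(\xi)=\sum_j\mu_j(\xi)\tau^j/j!$. For $\tau>0$, the value $\Phi_\tau(\xi)$ arises from $\Phi(\xi)$ by multiplying the linear coordinates of $\xi$ by $\tau$ and the diffusive ones by $\sqrt\tau$. Therefore $\T$ is independent if and only if, for each $\xi$, the entire function
\[
\Delta(\tau)=\Phi_\tau(\xi_1,\xi_2)-\Phi_\tau(\xi_1,0)\Phi_\tau(0,\xi_2)
\]
vanishes. Equation~\eqref{eq:criterion} says that its $j$th Taylor coefficient is zero. It remains to show that the stated range of $j$ suffices.

Fix $\xi$. No component occurs twice in a chain. By~\eqref{eq:laplace}, the Laplace transform of $\tau^{h-1}\Phi_\tau(\xi)$ is thus a proper rational function with denominator $\prod_{K\text{ leading}}(u-q_K(\xi))$. So $\tau^{h-1}\Phi_\tau(\xi)$ lies in an $m$-dimensional space $\mathcal F$ of entire functions which is closed under differentiation. Let $\mathcal F'$ and $\mathcal F''$ be the corresponding spaces for $(\xi_1,0)$ and $(0,\xi_2)$. Then $\tau^{2h-2}\Delta(\tau)$ lies in the span of
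\[
\{\tau^lf:0\le l<h,\ f\in\mathcal F\}\cup\{f'f'':f'\in\mathcal F',\ f''\in\mathcal F''\}.
\]
This span is closed under differentiation and has dimension at most $mh+m^2$. Its elements hence satisfy a monic linear differential equation with constant coefficients of at most this order. If \eqref{eq:criterion} holds in the stated range, then $\tau^{2h-2}\Delta(\tau)$ has a zero of order at least $m^2+mh$ at the origin. It therefore vanishes identically.
\end{proof}

\subsection{Combinatorial characterization of independent transducers}
We continue to assume that $\be=0$. If both coordinates are diffusive, then $\Phi(\xi)=\E\exp(-\frac12\xi^\top V\xi)$ is an entire function. In this case, independence is equivalent to
\begin{equation}\label{eq:entire}
\E\exp(\xi^\top V\xi)=\E\exp(V_{11}\xi_1^2)\,\E\exp(V_{22}\xi_2^2)\qquad\text{for all }\xi\in\C^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
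\ref{it:suff} Under~\ref{it:II}, we have $\Phi(\xi)=\E\exp(x_1\Theta_1+x_2\Theta_2)$, where $x_i=\ii\xi_i$ for linear $i$ and $x_i=-\xi_i^2/2$ for diffusive $i$. The right-hand side is entire in $(x_1,x_2)$. By the identity theorem, it factors for all real $\xi$ if and only if it factors for all $x\in\C^2$. The latter is~\ref{it:I}.

\ref{it:two} By~\ref{it:suff}, it suffices to deduce~\ref{it:II} from~\eqref{eq:entire}. (For $h=1$, this also follows from the identifiability of finite Gaussian mixtures~\cite{YS}.) Assume that some leading component has $c_K\ne0$. After changing the sign of $\delta$ if necessary, we have $c_K>0$.

For $\tau\ge0$, choose $\xi=\sqrt\tau\,(\exp(\ii\pi/4),\exp(-\ii\pi/4))^\top$. Then $\xi_1^2$ and $\xi_2^2$ are purely imaginary, so the right-hand side of~\eqref{eq:entire} has modulus at most $1$. On the other hand,
\[
\xi^\top\Sigma_K\xi=\tau\zeta_K\qquad\text{with}\qquad\zeta_K=2c_K+\ii(v_{K,1}-v_{K,2}).
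\]
Thus the exponential polynomial $f(\tau)=\tau^{h-1}\E\exp(\xi^\top V\xi)$ is $\Oh(\tau^{h-1})$, and its Laplace transform has no pole with positive real part. Consequently, the sum $f_+$ of those terms of $f$ whose exponent $\zeta_K$ has positive real part vanishes identically.

If $h=1$, then $f_+(0)=\sum_{c_K>0}w_{(K)}>0$, a contradiction. If $h=2$, then
\[
f(\tau)=\sum_{\kappa=(K,K')}w_\kappa\frac{\exp(\zeta_K\tau)-\exp(\zeta_{K'}\tau)}{\zeta_K-\zeta_{K'}},
\]
where the fraction means $\tau\exp(\zeta_K\tau)$ if $\zeta_K=\zeta_{K'}$. A chain in which both covariances are positive, or neither is, contributes $0$ to $f_+(0)$. A chain with $c_K>0\ge c_{K'}$, in either order, contributes $w_\kappa/(\zeta_K-\zeta_{K'})$, which has positive real part. As $f_+(0)=0$, there is no chain of the latter kind. But then $f_+'(0)$ is the total weight of the chains in which both covariances are positive. This is positive, again a contradiction.

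\ref{it:single} The conditions are sufficient by~\ref{it:suff}. Conversely, let $\T$ be independent. Write $q_K'=q_K(\xi_1,0)$ and $q_K''=q_K(0,\xi_2)$. Choose $\xi$ such that distinct polynomials among all $q_K$ and all $q'_K+q''_{K'}$ take distinct values.

Suppose that a polynomial $q$ occurs $\nu\ge1$ times among the $q_K$. By~\eqref{eq:laplace} and partial fractions, the coefficient of $\exp(q(\xi)\tau)$ in $\Phi_\tau(\xi)$ is a nonzero Laurent polynomial in $\tau$ of degree $\nu-h$. The same holds for $\Phi_\tau(\xi_1,0)$ and $\Phi_\tau(0,\xi_2)$. We compare the two sides of $\Phi_\tau(\xi)=\Phi_\tau(\xi_1,0)\Phi_\tau(0,\xi_2)$.

First, each $q_K$ is the sum of a polynomial in $\xi_1$ and a polynomial in $\xi_2$. This is~\ref{it:II}. Second, fix $K$, and let $\nu'$, $\nu''$ and $\nu$ count the components of the chain that share with $K$ the first, the second and both coordinates of $\theta_K$, respectively. Comparing degrees gives $\nu-h=(\nu'-h)+(\nu''-h)$, that is, $\nu'+\nu''-\nu=h$. So any two of the points $\theta_K$ agree in some coordinate. Such points lie on a common horizontal or vertical line.
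\end{proof}

For the optimality of~\eqref{eq:bound}, we need the following theorem of P\'olya (see~\cite[Section~2.24]{HLP}).

\smallskip
\noindent\textbf{P\'olya's Theorem.} \emph{Let $S$ be a real homogeneous polynomial in $a_1,\dots,a_4$ which is positive on $[0,\infty)^4\setminus\{0\}$. Then $(a_1+\dots+a_4)^\nu S$ has nonnegative coefficients for all large $\nu$.}
\smallskip

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\ref{it:three} For $h=3$, we use Example~\ref{ex:cancel}. For $h>3$, replace each of its rows by the $\binom{h-1}2$ rows in which the three states are repeated $\nu_1,\nu_2,\nu_3\ge1$ times, with $\nu_1+\nu_2+\nu_3=h$. In such a row, the sums $S_1,S_2,S_3$ of the $T_j$ over the three blocks have the density $(h-1)!\prod_iS_i^{\nu_i-1}/(\nu_i-1)!$. By the multinomial theorem, the sum of these densities is constant. So the law of $V$ is unchanged, and the transducer is independent although \ref{it:II} fails.

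Independence implies $\E(Y_1^2Y_2^2)=\E Y_1^2\,\E Y_2^2$. This reads $\Cov(V_{11},V_{22})=-2\,\E V_{12}^2<0$, so \ref{it:I} fails too.

\ref{it:bound} Let $\xi$ be real. Applying~\eqref{eq:entire} to all complex multiples of $\xi$, we see that $\xi^\top V\xi$ has the same law as $V_{11}\xi_1^2+V_{22}'\xi_2^2$, where $V'$ is an independent copy of $V$. The number $\xi^\top\Sigma_K\xi$ belongs to the support of this law. Therefore
\[
v_1^-\xi_1^2+v_2^-\xi_2^2\le\xi^\top\Sigma_K\xi\le v_1^+\xi_1^2+v_2^+\xi_2^2.
\]
Hence $\Sigma_K-\diag(v_1^-,v_2^-)$ and $\diag(v_1^+,v_2^+)-\Sigma_K$ are positive semidefinite. Taking determinants gives~\eqref{eq:bound}.

\ref{it:optimal} We construct rows as in Example~\ref{ex:rows} from six matrices: the four \emph{corners} $\diag(v_1^\pm,v_2^\pm)$, and $\Sigma_\pm=\bigl(\begin{smallmatrix}v_1&\pm c\\\pm c&v_2\end{smallmatrix}\bigr)$. All six are positive definite. Consider the linear forms
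\[
l_1=x-v_1^-\tau,\qquad l_2=v_1^+\tau-x,\qquad l_3=y-v_2^-\tau,\qquad l_4=v_2^+\tau-y,
\]
and the cone $\Gamma\subset\R^3$ on which all four are nonnegative. Its section at $\tau=1$ is the rectangle $\mathcal R=[v_1^-,v_1^+]\times[v_2^-,v_2^+]$. For a polynomial $f$ and large $u$, put
\[
\mathcal L(f)=\int_\Gamma f\cdot\exp(-u\tau+\xi_1^2x+\xi_2^2y)\,d\tau\,dx\,dy.
\]

\emph{Step 1: Monomials give rows.} Cut $\Gamma$ into two simplicial cones along a diagonal of $\mathcal R$. In each of them, use as coordinates the coefficients with respect to its three extreme rays. Each $l_i$ is a nonzero nonnegative combination of these coordinates. If $f$ is a monomial of degree $D$ in $l_1,\dots,l_4$, integration thus shows that $\mathcal L(f)$ is a positive combination of products of $D+3$ factors $(u-\xi^\top\Sigma\xi)^{-1}$. Here each $\Sigma$ is a corner, and all four corners occur.

\emph{Step 2: A positive operator.} Let $\alpha_i>0$ be the value of $l_i$ at $(\tau,x,y)=(1,v_1,v_2)$. By assumption, $c^2<\lambda:=\min(\alpha_1\alpha_3,\alpha_2\alpha_4)$. For $a\in[0,\infty)^4$, we have
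\[
\Bigl(\sum\alpha_ia_i\Bigr)^2\ge4(\alpha_1a_1+\alpha_2a_2)(\alpha_3a_3+\alpha_4a_4)\ge4\lambda(a_1a_3+a_2a_4),
\]
and $a_1a_3+a_2a_4\ge(a_1-a_2)(a_3-a_4)$. So the form
\[
S(a)=\Bigl(\sum\alpha_ia_i\Bigr)^2-4c^2(a_1-a_2)(a_3-a_4)
\]
is at least $(1-c^2/\lambda)(\sum\alpha_ia_i)^2$ there. By P\'olya's Theorem in the variables $\alpha_ia_i$, there is a $\nu$ such that $(\sum\alpha_ia_i)^\nu S(a)$ has nonnegative coefficients.

For polynomials written in $l_1,\dots,l_4$, let $\partial_i$ be the formal derivative with respect to $l_i$. By the chain rule, $\partial_x=\partial_1-\partial_2$, $\partial_y=\partial_3-\partial_4$, and
\[
\partial:=\partial_\tau+v_1\partial_x+v_2\partial_y=\sum\alpha_i\partial_i.
\]
Define
\[
f=\partial^\nu(l_1l_2l_3l_4)^{\nu+2},\qquad F=(\partial^2-4c^2\partial_x\partial_y)f.
\]
Let $D=3\nu+7$, the degree of $\partial f$. By the choice of $\nu$, the polynomial $F$ is a nonzero nonnegative combination of monomials of degree $D-1$ in the $l_i$.

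\emph{Step 3: Cancellation.} The polynomial $f$ is divisible by $(l_1l_2l_3l_4)^2$, so it vanishes on the boundary of $\Gamma$ together with its gradient. Put $\tilde u=u-v_1\xi_1^2-v_2\xi_2^2$. Integration by parts gives $\mathcal L(\partial f)=\tilde u\,\mathcal L(f)$ and $\mathcal L(F)=(\tilde u^2-4c^2\xi_1^2\xi_2^2)\mathcal L(f)$. Since $u-\xi^\top\Sigma_\pm\xi=\tilde u\mp2c\xi_1\xi_2$, it follows that
\[
\mathcal L(\partial f)=\frac12\Bigl(\frac1{u-\xi^\top\Sigma_+\xi}+\frac1{u-\xi^\top\Sigma_-\xi}\Bigr)\mathcal L(F).
\]
The variable $\tau$ is a linear combination of $l_1,\dots,l_4$ with four positive coefficients. For a large integer $B$, the polynomial $B\tau^D-\partial f$ is therefore a positive combination of monomials of degree $D$ in the $l_i$. By Step~1,
\[
\mathcal L(B\tau^D)=\mathcal L(\partial f)+\mathcal L(B\tau^D-\partial f)
\]
is a positive combination of products of $h=D+3$ factors $(u-\xi^\top\Sigma\xi)^{-1}$, in which all six matrices occur. After normalization, it is the function~\eqref{eq:G} of a transducer as in Example~\ref{ex:rows}. The probabilities are rational if the given numbers are.

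Finally, let $(S_1,S_2)$ be uniform on $\mathcal R$. Then $\mathcal L(B\tau^D)$ is a constant multiple of the Laplace transform of $\tau^{h-1}\E\exp(\tau(S_1\xi_1^2+S_2\xi_2^2))$. By~\eqref{eq:laplace}, the functions $\E\exp(\tau\xi^\top V\xi)$ and $\E\exp(\tau(S_1\xi_1^2+S_2\xi_2^2))$ are proportional. They agree at $\tau=0$, so they are equal. Thus~\eqref{eq:entire} holds, and the transducer is independent.
\end{proof}

\subsection{Bounded variance and higher moments}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
We may assume that $\be=0$. We have $\Sigma^{(2)}_{22}=\Var(M_2)$, and the support of $M_2$ contains $e_{K,2}$ for every leading $K$. So $\Sigma^{(2)}_{22}>0$ if and only if the output is linear. In that case, both \ref{it:bounded} and \ref{it:cycles} fail.

Otherwise, $e_{K,2}=0$ for all leading $K$. Theorem~\ref{thm:limit} then gives the variance $vn+\Oh(1)$ with
\begin{equation}\label{eq:v}
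v=\frac1h\sum_{|\kappa|=h}w_\kappa\sum_{K\in\kappa}v_{K,2}
+\frac1h\sum_{|\kappa|=h-1}w_\kappa\Bigl(\sum_{K\in\kappa}(e_{K,2}-e_2)^2+\Bigl(\sum_{K\in\kappa}(e_{K,2}-e_2)\Bigr)^2\Bigr).
\end{equation}
We have written the formula so that it also holds without the normalization $\be=0$. All its terms are nonnegative.

Every leading component lies on a leading chain, and every component of defect $1$ lies on a maximal chain of length $h-1$. These chains have positive weight. Conversely, the members of a chain of length $h-1$ have defect at most $1$. Hence $v=0$ if and only if $v_{K,2}=0$ for all leading $K$ and $e_{K,2}=e_2$ for all $K$ of defect $1$. By Lemma~\ref{lem:component}\ref{it:flat}, this is~\ref{it:cycles}, and necessarily $k=e_2$. The expected value is given by Theorem~\ref{thm:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
After subtracting $k$ from all outputs, we may assume that $k=0$. For a dominant component $K$ and a large multiple $m$ of $L$, let $C_{K,m}$ be a closed walk at $s_K$ of length $m$, chosen with probability proportional to its weight. By Lemma~\ref{lem:component}, for each real $x$,
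\[
\E\exp\Bigl(x\,\frac{\delta(C_{K,m})-e_{K,2}m}{\sqrt m}\Bigr)\to\exp\Bigl(\frac{v_{K,2}x^2}2\Bigr).
\]
So $(\delta(C_{K,m})-e_{K,2}m)/\sqrt m$ converges to a centered normal variable of variance $v_{K,2}$, and all its absolute moments are bounded.

Call $K$ \emph{active} if it contains a cycle with nonzero output. For active $K$, put $\omega_K=1$ if $e_{K,2}\ne0$, and $\omega_K=1/2$ otherwise. In the second case, $v_{K,2}>0$ by Lemma~\ref{lem:component}\ref{it:flat}. The assertion is equivalent to
\[
1+\E\,|\out(X_n)|^\alpha\asymp1+\sum_{K\text{ active}}n^{\alpha\omega_K-d(K)}.
\]

\emph{Upper bound.} Decompose a path into a skeleton $P$ of type $\kappa$ and closed walks $C_K$ for $K\in\kappa$. The $\alpha$th power of the modulus of its output is $\Oh(\one(P)^\alpha+\sum_K|\delta(C_K)|^\alpha)$, and $\delta(C_K)=0$ unless $K$ is active. Paths of empty type make an exponentially small contribution. For the other types, there are $\Oh(n^{|\kappa|-1})$ choices for the lengths of the closed walks, and the closed walks of each given length have total weight $\Oh(1)$. Moreover, $\sum_Pp(P)(1+\one(P)^\alpha)<\infty$ by Lemma~\ref{lem:skeleton}. By~\eqref{eq:Zn}, the type $\kappa$ thus contributes
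\[
\Oh\Bigl(n^{|\kappa|-h}\Bigl(1+\sum_{K\in\kappa\text{ active}}n^{\alpha\omega_K}\Bigr)\Bigr)
\]
to the moment. It remains to note that $|\kappa|-h\le-d(K)\le0$ for $K\in\kappa$.

\emph{Lower bound.} Let $K$ be active. Fix a chain $\kappa$ of length $h-d(K)$ through $K$, a skeleton $P$ of this type, and a small $\eta>0$. Consider the paths with skeleton $P$ in which $C_K$ has length at least $(1-\eta)n$ and all closed walks are longer than a large constant. There are $\asymp n^{|\kappa|-1}$ choices for the lengths, each of total weight $\asymp1$. So $X_n$ is such a path with probability $\asymp n^{-d(K)}$. Given the lengths, the closed walks are independent.

If $e_{K,2}\ne0$, then $|\delta(C_K)|\ge|e_{K,2}|n/2$ with conditional probability tending to $1$. For small $\eta$, the rest of the path has an output of modulus at most $|e_{K,2}|n/4$. If $e_{K,2}=0$, the normal limit law gives a constant $\eta'>0$ such that, for large $n$, every interval of length $2\eta'\sqrt n$ contains $\delta(C_K)$ with conditional probability at most $1/2$. In both cases, $|\out(X_n)|$ exceeds a positive constant times $n^{\omega_K}$ with conditional probability at least $1/2$. This gives the lower bound of order $n^{\alpha\omega_K-d(K)}$.
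\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Before the weights are normalized, a final component has the size of the alphabet as its spectral radius, and every other component has a smaller one. So for each $r$, the dominant components of $\T_r$ are those above the final components of $\T$. Every final component occurs, and $h=1$. By Remark~\ref{rem:cover}, the first claim follows from Theorem~\ref{thm:var}.

By completeness, $\exp\Lambda_K(t_1,0)$ is the moment generating function of a uniformly random letter. Thus $e_{K,1}$ and $v_{K,1}>0$ do not depend on $K$. The input is diffusive and $\Theta_1$ is constant, so \ref{it:I} holds whenever the output is not tight. Theorem~\ref{thm:comb}\ref{it:two} then gives the second claim. If the output is tight, then $v_{K,2}=0$ and hence $c_K=0$ for all final $K$. In this case, $Y_1=\sqrt{v_{K,1}}\,N_1$ is independent of $Y_2=g_2(P)$, as claimed.
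\end{proof}

\end{document}
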